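\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\def\proof{\noindent{\bf Proof}.\ }
\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\def\W{\mathcal{W}}
\def\K{\mathcal{K}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\Res{\mathop{\mathrm{Res}}\nolimits}
\def\bb{\mathbf{b}}

\begin{document}
\title{The asymptotic number of four-connected planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of labelled 4-connected planar graphs on $n$ vertices is asymptotic to $g\,n^{-7/2}\gamma^n n!$, and the number of unlabelled ones to $g\,n^{-7/2}\gamma^n$. The starting point is the calculus of networks by which Gagarin, Labelle, Leroux and Walsh relate 2-connected graphs to 3-connected ones. We develop it one level higher, with networks attached by up to three vertices or edges. This gives a dissymmetry theorem for 4-connected maps and a system of functional equations for networks, which we solve on a Riemann surface with four sheets. The exponent is then forced by the Cauchy--Schwarz inequality, applied to the numbers of occurrences of certain submaps.
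\end{abstract}

\section{Introduction}
A graph is \emph{$k$-connected} if it is simple, has more than $k$ vertices, and stays connected when fewer than $k$ vertices are deleted. A \emph{map} is a connected graph, possibly with loops and multiple edges, drawn on the oriented sphere. It is \emph{rooted} when one edge is chosen and oriented. Let $r_{n,m}$ be the number of rooted 4-connected maps with $n$ vertices and $m$ edges, and put
\[
R(x,y)=\sum_{n,m}r_{n,m}x^ny^m,\qquad r_n=\sum_m r_{n,m}.
\]
Only terms with $2n\le m\le 3n$ occur. We write $g_n$ and $\tilde g_n$ for the numbers of labelled and unlabelled 4-connected planar graphs on $n$ vertices.

Tutte \cite{TutteMaps} counted the 2-connected and the 3-connected maps, and Mullin and Schellenberg \cite{MS} refined the second count. On this basis asymptotic formulas were found for polyhedra \cite{BW} and for labelled 2-connected and arbitrary planar graphs \cite{BGW,GN}. More recent work treats 4-regular graphs \cite{NRR1}, 3-connected bipartite maps \cite{NRR2} and unlabelled cubic graphs \cite{Stufler}. Beyond connectivity three, the known formulas concern triangulations, whose small cuts are cycles (see \cite{TutteTri,GWW}). The numbers $\tilde g_n$ have been obtained by exhaustive generation for $n\le22$ (see \cite{GNRZ} and sequence A007027 of the OEIS), but to our knowledge their asymptotic behaviour has not been determined. It is as follows.

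\begin{theorem}\label{main}
There are constants $r,g>0$ and an algebraic number $\gamma\ge27/4$ such that
\[
r_n\sim r\,n^{-5/2}\gamma^n,\qquad g_n\sim g\,n^{-7/2}\gamma^n\,n!,\qquad \tilde g_n\sim g\,n^{-7/2}\gamma^n .
\]
\end{theorem}

We do not evaluate the constants numerically, and the case of 5-connected graphs is left open.

Our model is the paper \cite{GLLW} of Gagarin, Labelle, Leroux and Walsh (see also \cite{CFKS}). There, two-pole networks are substituted for edges and are characterized by a functional equation. A dissymmetry theorem then expresses the graphs in terms of the networks. Read backwards, these relations extract the 3-connected graphs from the 2-connected ones. Three difficulties arise at the next level.
\begin{enumerate}
\item Cuts of size three cross each other. As in the decompositions of \cite{CK,KP}, we let a cut use edges as well as vertices. The remaining overlaps are handled by the cluster method of Goulden and Jackson \cite{GJ}. The resulting identity is a combinatorial form of the higher Legendre transforms of physics \cite{DM}.
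\item The functional equations are those of a two-matrix model with mixed cubic terms. A quartic equation for the polynomial case was found by Carroll, Ortiz and Taylor \cite{COT}. We combine the equation of the cubic model in an external field \cite{Kontsevich} with Brown's one-cut argument \cite{Brown}, and use Rauch's variational formula (see \cite{Eynard}).
\item The weights have both signs, and such models can have other exponents, as at the Yang--Lee point \cite{Staudacher}. Solving the equations therefore does not settle the question. We exclude the other exponents by deforming the model with weights on submaps, and using the fact that the deformed series still count something.
\end{enumerate}

The dissymmetry theorem is proved in Section 2. Section 3 gives the functional equations and some bounds obtained by composing networks. In Section 4 the equations are solved and followed up to the singularity. Theorem \ref{main} is deduced in Section 5. The letter $L$ denotes a constant that may change from line to line, and $\lesssim$, $\asymp$ denote inequality and equality up to constant factors.

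\section{A dissymmetry theorem for 4-connected maps}
Vertices are drawn as small discs, and drawings are taken up to orientation-preserving homeomorphism.

\begin{defn}\em
a) A \emph{network} is a graph drawn in a closed disc so that each component reaches the boundary circle. It does so at \emph{legs}. A $B$-leg is an arc along which a vertex touches the circle, and a $C$-leg is a point where an edge ends on the circle. A vertex may have several legs and an edge may have two. Vertices with a leg are \emph{poles}, and the others are \emph{internal}. One leg is distinguished, and the word in $B,C$ read from it is the \emph{type}. A network with $n$ vertices and $m$ edges has weight $x^ny^m$.

b) The \emph{truncation} of a network or map has as \emph{nodes} the points where edges meet vertices. Its \emph{edge links} are the edges joining two nodes. Its \emph{corner links} are the arcs of vertex boundaries which join consecutive nodes and contain no leg. Each internal vertex, and each vertex of a map, gives a \emph{vertex cycle} of corner links.
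\end{defn}

Give each node one edge slot of value $1$ and two corner slots of value $1/2$. The \emph{order} $\ell(X)$ of a subgraph $X$ of the truncation is the total value of the slots of its nodes that are not filled by links of $X$. Equivalently, it counts the missing edge links and the maximal paths of corner links, single nodes included. Write $|X|$ for the number of nodes, and $X-Y$ for $X$ with the nodes of $Y$ deleted. Then
\begin{align}
\ell(X\cup Y)+\ell(X\cap Y)&=\ell(X)+\ell(Y),\label{mod}\\
\ell(X-Y)+\ell(Y-X)&\le\ell(X)+\ell(Y).\label{posi}
\end{align}
The first relation is clear. For the second, consider a slot counted in $\ell(X-Y)$. Either it is counted in $\ell(X)$, or it holds a link of $X$ leading to a node of $X\cap Y$, where the opposite slot is counted in $\ell(Y)$. The same holds with $X$ and $Y$ exchanged, and no slot is used twice.

A \emph{pattern} is a connected subgraph all of whose faces, except for one \emph{outer} face, are faces of the truncation. In a network the outer face is the one containing the circle, and in a map the whole truncation is excluded. Cutting around a pattern $X$ produces a network with $\ell(X)$ legs, and its complement in a map is another network. The \emph{hull} of a connected subgraph of a network is the pattern obtained by adding everything that it encloses. The hull has smaller order unless nothing is added.

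A pattern of order at most 3 is \emph{trivial} if, as a network, it has no internal vertex, loop or multiple edge. The trivial patterns of order 2 are a node and an edge. Those of order 3 are two nodes joined by a corner link, an edge with a third node, a path of two edges, and a triangle. So a trivial pattern has at most 6 nodes, and has order 3 if it contains a corner link. Any other pattern of order at most 3 is an \emph{obstruction}. A minimal obstruction is a \emph{mark}, and a network without marks is \emph{good}.

The vertex cycles of length at most 3 are marks. So are the cycles that bound a face with one or two edges, which we call \emph{loops} and \emph{digons}. These marks are \emph{small}, and all others are \emph{large}.

\begin{lemma}\label{marks}
\emph{a)} A large mark has type $B^3$. It is simple, and has at least two internal vertices and at least $7$ edges. Each edge has an internal end, and each pole has degree at least $2$.

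\emph{b)} A non-empty proper subgraph of a large mark is a trivial pattern or has order at least $4$.

\emph{c)} If two large marks meet, then $|X\cap Y|\ge\min(|X|,|Y|)-6\ge8$.

\emph{d)} If a connected set $Z$ of internal vertices has at most three neighbours, then the edges at $Z$, with all that they enclose, form an obstruction. A network whose legs are $B$-legs on distinct poles is good if and only if it is simple and each non-empty set of internal vertices has at least four neighbours.
\end{lemma}
\proof a) The internal vertices of a large mark $X$ have degree at least 4. If there were at most one, $X$ would have a loop or two parallel edges enclosing no vertex, hence a small mark. So there are at least two.

By minimality, no subgraph of order at most 3 contains a vertex cycle while omitting a node or link on the outer face of $X$. Deleting a node with a $C$-leg, or the node of a pole of degree 1, does not raise the order, so no such node exists. Deleting a corner link at a pole raises the order by one, so $\ell(X)=3$. A loop or a pair of parallel edges, with its interior, would be an obstruction of order at most 2, so $X$ is simple. An edge between two poles would cut the disc into two parts of order at most 3, one containing a vertex cycle, so there is none. Finally, two internal vertices account for at least 7 edges.

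b) Consider a component of order at most 3. Its hull is not $X$, since otherwise its order would exceed $\ell(X)$. So the hull is trivial and equals the component. Two components have total order at least 4.

c) By (\ref{posi}), one of $X-Y$, $Y-X$ has order at most 3. By b) it has at most 6 nodes.

d) The graph formed by the edges at $Z$ stays connected when a neighbour of $Z$ is deleted. Each neighbour therefore has at most one corner in its outer face, which gives at most three legs. The last statement follows from this and a). \qed

Call a subgraph \emph{regular} if it contains the edge link and at least one corner link of each of its nodes. All marks other than vertex cycles are regular.

\begin{lemma}\label{union}
If a mark $Y$ meets a union $U$ of vertex cycles and regular subgraphs, then $\ell(U\cup Y)\le\ell(U)$.
\end{lemma}
\proof By (\ref{mod}) we need $\ell(U\cap Y)\ge\ell(Y)$. This is clear if $\ell(Y)\le2$. If $\ell(Y)=3$, it suffices by Lemma \ref{marks} b) to find a corner link in $U\cap Y$. There is one if $Y$, or a member of $U$ meeting it, is a vertex cycle. Otherwise they share an edge, hence a corner link at an end of that edge which is internal for $Y$. \qed

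A \emph{cluster} is a non-empty family of marks with connected intersection graph. By Lemma \ref{union}, the hull of its union has order at most 3. For a pattern $H$, let $\chi(H)=\sum(-1)^{|\mathcal A|}$, summed over the clusters $\mathcal A$ which have hull $H$ and meet every mark of $H$. With words taken up to rotation, define the \emph{couplings} $\kappa_w$ by
\begin{equation}\label{W}
\W=\sum_{w\in\mathsf W}\kappa_w\,w=BC+\sum_H\frac{\chi(H)}{\ell(H)}\,x^{i(H)}y^{j(H)}\,\mathrm{type}(H).
\end{equation}
Here $H$ runs over patterns with a distinguished leg, $i(H)$ and $j(H)$ count internal vertices and edge links, and $\mathsf W$ consists of the nine words of length 1, 2 or 3. A network of type $w\in\mathsf W$ is good exactly when the components of its truncation are trivial. The total weights $\mu(w)$ of these networks are
\begin{gather}
\mu(B)=x,\quad \mu(C)=\mu(C^3)=0,\quad \mu(BC)=xy,\quad \mu(C^2)=y,\nonumber\\
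\mu(B^2)=x+x^2(1+y),\quad \mu(B^3)=x+3x^2(1+y)+x^3(1+y)^3,\label{mu}\\
\mu(B^2C)=xy+2x^2y(1+y),\quad \mu(BC^2)=xy(1+y).\nonumber
\end{gather}

\begin{theorem}[Dissymmetry theorem for 4-connected maps]\label{dissym}
We have
\[
R(x,y)+2y\sum_{w\in\mathsf W}\kappa_w\,\frac{\partial\mu(w)}{\partial y}=xy+\frac{x^2y^4}{1+y}.
\]
\end{theorem}
\proof The first term $BC$ of (\ref{W}) contributes $2xy$ to the left side. The other terms count patterns $H$ closed up by a good network in which an oriented edge $\eps$ is chosen. The complement of $H$ in a map is good exactly when $H$ meets every mark of the map. So a map $G$ rooted at $\eps$ is counted with coefficient
\[
\sigma=\sum(-1)^{|\mathcal A|},
\]
over the clusters $\mathcal A$ whose marks avoid the link $\eps$ and which meet every mark of $G$.

Suppose that a mark $Y$ avoiding $\eps$ has the following property.
\begin{quote}
$(*)$ Each mark that avoids $\eps$ and meets $Y$ meets every mark that meets $Y$.
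\end{quote}
Then adding or removing $Y$ pairs off all the clusters in $\sigma$ except possibly $\{Y\}$. So $\sigma=-1$ if the complement of $Y$ is good, and $\sigma=0$ otherwise. We take the first of the following cases that applies.

\emph{There is a vertex of degree at most $3$.} A mark meeting its cycle contains more than half of its nodes, so $(*)$ holds. The complement is good only when $G$ has one vertex and one edge. This contributes $-xy$.

\emph{There is a loop.} Every mark meeting it contains its edge. If this edge is $\eps$, no cluster qualifies. If not, $(*)$ holds and the complement is not good. So $\sigma=0$.

\emph{There is a digon.} Digons sharing edges form paths or cycles. A large mark meeting a digon contains every edge of its path or cycle, because these edges have the same ends. Consider a path first. An end digon avoiding $\eps$ satisfies $(*)$, and its complement is not good since the degrees exceed 3. If all end digons contain $\eps$, then so does every mark meeting them. In both cases $\sigma=0$. In the case of a cycle, $G$ consists of $j\ge4$ parallel edges. The only cluster that qualifies consists of the $j-2$ digons avoiding $\eps$. These maps contribute $\sum_{j\ge4}x^2(-y)^j=x^2y^4/(1+y)$.

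\emph{All marks are large.} Cutting $\eps$ gives a network of type $C^2$ which is not good, so some mark avoids $\eps$. Let $Y$ be a smallest one. By Lemma \ref{marks} c), a mark which avoids $\eps$ and meets $Y$ misses at most 6 of its nodes, while any mark meeting $Y$ contains at least 8 of them. Thus $(*)$ holds.

If $G$ is 4-connected, any two marks meet, because the poles of one of two disjoint marks would form a cut. Hence $\sigma=-1$. Otherwise $G$ has a cut of size at most 3; if $G$ is not simple, a cycle of length at most 2 provides one, as there are no small marks. Lemma \ref{marks} d), with the outer face chosen on the other side of the cut, gives an obstruction whose complement is not good. So there are two disjoint marks, and one avoids $\eps$. The complement of $Y$ then has at least 14 nodes, and $\sigma=0$. This case therefore contributes $-R$. \qed

\noindent\textbf{Example.} Clusters of small marks give $\kappa_{BB}=-y^2/(2+2y)$, $\kappa_{BC}=1+xy^2$, $\kappa_{CC}=-(x+x^2y^2)/2$ and $\kappa_{CCC}=-x/3$. With these values alone the theorem gives $R=0$. The first large mark is the octahedron with the edges of one face deleted.

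\section{Operations on networks and their generating functions}
\subsection{Substitution of patterns for boxes}
A \emph{diagram} is defined like a network, except that edges do not meet vertices. Instead the disc contains \emph{boxes}, which are small discs with legs on their outside. A $B$-leg of a box is shared with a vertex, and a $C$-leg is an end of an edge. Given a linear combination $\W$ of words, a box of cyclic type $w$ is weighted by the coefficient of $w$ times the number of rotations fixing $w$. Let $\tau(w)$ be the total weight of the diagrams of type $w$. Put $\tau(1)=1$ and extend $\tau$ linearly.

The deformations will use the following patterns. For $k\ge4$, take cycles $u_1\cdots u_{5k}$ and $v_1\cdots v_{5k}$, join $u_i$ to $v_i$ and $v_{i+1}$, and join a centre $o$ to all the $v_i$. This graph is 4-connected. Add $k$ poles with $B$-legs, joining the $j$th to $u_{5j-4},\dots,u_{5j-1}$. The result is the \emph{gadget} $Q_k$. Let $N_k$ be the number of patterns isomorphic to $Q_k$ in a network.

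\begin{lemma}\label{gadget}
\emph{a)} Distinct gadgets in a network have no common node.

\emph{b)} If a subgraph $U$ contains a mark meeting a gadget $Q$, then $\ell(U\cup Q)\le\ell(U)$.
\end{lemma}
\proof Note that an internal vertex of a gadget has at most one edge leading to a pole.

a) Let $Q,Q'$ share a node, hence an edge. Let $J$ be the set of vertices internal for both. If $J$ were empty, an end of the common edge would be a pole of $Q$ and internal for $Q'$, with four edges leading to poles of $Q'$. So $J$ is not empty. Suppose that $o'\notin J$. If $J$ contains some $u'_i$, it contains $v'_i$ or $v'_{i+1}$. If it contains $v'_i$, then $o'$ is a pole of $Q$, and $J$ contains $v'_{i\pm1}$. So the whole cycle of the $v'_i$ consists of internal vertices of $Q$ adjacent to poles. This is impossible, since those vertices induce disjoint paths. Hence $o'\in J$, and $o'=o$ by degrees. The vertices $u_i$ of degree 4 then force $Q=Q'$.

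b) No small mark meets $Q$. A large mark $X$ meeting $Q$ shares an edge with it, so some vertex of $Q$ is internal for $X$. If this is a pole of $Q$, one of its four neighbours in $Q$ is also internal for $X$. Since $X$ has only three poles, 4-connectivity shows that every internal vertex of $Q$ carries a node of $X$. For each of the $k$ poles of $Q$ choose an edge at it. Then $U\cap Q$ has a path of corner links at one end of this edge, or else it contains a node of the edge but not its link. So $\ell(U\cap Q)\ge k=\ell(Q)$, and (\ref{mod}) applies. \qed

\begin{theorem}\label{subst}
Let $\K$ be a finite set of integers $k\ge4$. There are series $\kappa_w(x,y,\theta)$, equal at $\theta=0$ to the couplings $(\ref{W})$, such that for
\begin{equation}\label{Wtheta}
\W=\sum_{w\in\mathsf W}\kappa_w w+\sum_{k\in\K}(\exp\theta_k-1)\,\frac{x^{10k+1}y^{29k}}{k}\,B^k
\end{equation}
and every word $w$, the series $\tau(w)$ is the sum of $x^ny^m\exp(\sum_k\theta_kN_k)$ over the good networks of type $w$. In particular
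\begin{equation}\label{moments}
\tau(w)=\mu(w)\qquad(w\in\mathsf W).
\end{equation}
\end{theorem}
\proof In an arbitrary network, sum over all families of marks and gadgets, with a factor $-1$ for each mark and $\exp\theta_k-1$ for each copy of $Q_k$. The result is $\exp(\sum\theta_kN_k)$ if the network is good, and $0$ otherwise.

By Lemmas \ref{union} and \ref{gadget}, each connected subfamily that is maximal is a single gadget or has a hull of order at most 3. These hulls are nested or disjoint. Group the families according to their maximal hulls. The sum factorizes over these disjoint patterns, and each factor depends only on the pattern. Replace each of them by a box, and each remaining node by a box $BC$ of weight 1. This is a bijection onto diagrams with a pattern substituted for each box.

For $\theta=0$ the factor of $H$ is $\chi(H)$. Indeed, the marks of $H$ that miss the outermost cluster can be chosen freely, so the terms cancel unless there are none. \qed

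We call the series $\kappa_w(x,y,\theta)$ the \emph{combinatorial} values of the couplings. The $\kappa_w$ will also be used as independent variables.

\subsection{Functional equations}
Let $\dd_Bw=\sum_{w=w_1Bw_2}w_2w_1$, and define $\dd_C$ in the same way. For any $\W$ and any word $P$,
\begin{align}
\tau\bigl((C/y-\dd_C\W)P\bigr)&=\sum_{P=P_1CP_2}\tau(P_1)\tau(P_2),\label{eqC}\\
\tau\bigl((1-\dd_B\W)PB\bigr)&=x\,\tau(P)+\sum_{P=P_1BP_2}\tau(P_1)\tau(P_2B).\label{eqB}
\end{align}
For (\ref{eqC}), follow the edge from the first leg of $CP$; it ends on a box or on the circle. For (\ref{eqB}), go around the vertex of the last leg of $PB$. Either it has no other leg, or the next one belongs to a box or to the circle. By induction these equations determine $\tau$ as a power series in $y$ and the couplings.

Let $T_j$ be the sum of $x^{i(X)}y^{j(X)}$ over the large marks $X$, with a distinguished leg, whose first $j$ poles have degree 2. The octahedron shows that $T_3\ne0$.

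\begin{propos}\label{cubic}
For $\theta=0$, the cubic part of $\W$ is
\[
-\tfrac13T_0\,B^3+xT_1\,B^2C-x^2T_2\,BC^2-\tfrac13(x-x^3T_3)\,C^3 .
\]
\end{propos}
\proof If the hull of a cluster has order 3, then by Lemma \ref{union} every connected subfamily has a union of order 3, and the hull adds nothing. Two large marks that meet have a union of order at most 2, by (\ref{mod}) and Lemma \ref{marks} b), c). Two large marks meeting the same vertex cycle of length 3 meet each other. So the cluster is a single vertex cycle of length 3, or a large mark with such cycles at some of its poles. Each cycle must add a node, or the order would drop. Its pole therefore has degree 2, and the cycle replaces the leg $B$ by $-xC$. \qed

\subsection{Compositions of good networks}
Let $\rho$ be the radius of convergence of $R(x,1)$. The number of rooted maps is at most exponential in the number of edges, so $\rho>0$. Tutte \cite{TutteTri} showed that there are $(27/4)^{n+o(n)}$ rooted 4-connected triangulations on $n$ vertices, so $\rho\le4/27$. Since $2n\le m\le3n$, the series $R(\rho,y)$ has radius of convergence 1. Put $\Theta=y\,\partial/\partial y$.

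\begin{propos}\label{bounds}
Let $x=\rho$, $\theta=0$ and $0<y\le1$, and give the couplings their combinatorial values.

\emph{a)} $R$ and $T_0$ are finite, and $\tau(B^k)$ and $\tau(CB^k)$ are at most $L^{k+1}$.

\emph{b)} For each $k$, we have $\Theta^2\tau(B^k)\lesssim\Theta^2R\lesssim\Theta^2\tau(B^4)$ as $y\to1$.

\emph{c)} $T_3\le T_2\le T_1\le y^7/3$.
\end{propos}
\proof Let $P_k$ count the good networks of type $B^k$ with distinct poles, and write $\preceq$ for coefficientwise inequality.

Take an antiprism on two cycles of length $2k$, rooted at an edge between them. Insert two such networks in its two large faces, with the poles at alternate vertices. The result is 4-connected by Lemma \ref{marks} d), and the antiprism is recovered from the root. Conversely, delete the root edge of a 4-connected map, and take as poles its two ends and the next vertex on each incident face. This gives a good network. Hence
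\[
x^{2k}y^{8k}P_k^2\preceq R\preceq yP_4\qquad(k\ge2).
\]
It follows that $P_4(x,1)\le x^{-8}$ for $x<\rho$, hence at $\rho$, and that $P_k(\rho,1)\le L^k$. Also $x^{3k}y^{8k}P_k\preceq R$.

A network of type $B^k$ is cut by its poles, in one of at most $4^k$ ways, into networks with distinct poles and $k$ legs in all. Ending a $C$-leg at a new pole gives $x\,\tau(CB^k)\preceq\tau(B^{k+1})$. Turning the outer neighbour of the first pole of a large mark into a fourth pole gives $x^4T_0\preceq P_4$. These facts prove a) and b).

For c) it suffices to show that $T_1(\rho,1)\le1/3$. In a large mark, every non-empty proper subset of the internal vertices has at least four neighbours. Indeed, by Lemma \ref{marks} d) a connected set with fewer has exactly the three poles as neighbours, and the disc has no room for two such sets.

Take a mark counted by $T_1$, with poles $s_0,s,s'$, and delete the pole $s_0$ of degree 2. Let $t,t'$ be its neighbours, so that $s,t,t',s'$ occur in this order on the boundary. Call the result a \emph{piece}. Its \emph{interior} is the set of internal vertices of the mark. By planarity, the interior with $t,t'$ removed is non-empty and connected, and it is adjacent to all four of $s,t,t',s'$.

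Form a chain of $n$ pieces, identifying the pair $(s,s')$ of each piece with one of the pairs $(s,t)$, $(t,t')$, $(t',s')$ of the preceding one. Use the pair $(t,t')$ of the last piece as the far end. The vertices $t,t'$ of all the pieces then fall into a top row and a bottom row. Join each row to a new vertex. Take these two hubs and the first pair $(s,s')$ as poles.

This network is simple. Let $Z$ be a non-empty set of internal vertices, and consider the first piece whose interior meets $Z$. Counting neighbours in that piece, with a hub in place of $s_0$, shows that $Z$ has at least four neighbours, with one possible exception. In the exceptional case $Z$ contains the whole interior and has only $s$, $s'$ and one hub as neighbours. But then $Z$ contains all later interiors and is adjacent to both hubs. So the network is good.

Deleting the poles and the neighbours of the hubs leaves one component for each piece. The chain can therefore be recovered, each edge between deleted vertices other than hubs belonging to the first piece that contains both its ends. Thus $\rho^4\sum_n3^{n-1}T_1(\rho,1)^n\le P_4(\rho,1)<\infty$. \qed

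\section{Series techniques for locating and analysing the singularity}
\subsection{A normal form}
Put $c=-3\kappa_{CCC}$, $\lambda=-\kappa_{BCC}/c$ and $\Gamma=C+\lambda(B-x)$. Up to rotations and an additive constant,
\begin{equation}\label{normal}
B+\frac{C^2}{2y}-\W=U(B)+\frac c3\,\Gamma^3+\frac e2\,\Gamma^2-f(B)\,\Gamma ,
\end{equation}
where $U$ is a polynomial and $f(z)=f(x)+d(z-x)+a(z-x)^2$. When $a\neq0$, let $z_c=x-d/2a$ be the zero of $f'$, and put $\bar z=2z_c-z$.

\begin{lemma}\label{numbers}
For $x=\rho$, $\theta=0$, $0<y\le1$ and the combinatorial couplings, we have $a>0$, $c>0$, $z_c<-1$ and $d-e\sqrt{a/c}>1/5$.
\end{lemma}
\proof Put $A_1=xT_1$ and $A_2=x^2T_2$. By Proposition \ref{cubic}, $c=x-x^3T_3$, $\lambda=A_2/c$ and $a=A_1+c\lambda^2$. Equation (\ref{eqC}) for $P=1,B,C$, together with (\ref{moments}) and (\ref{mu}), gives
\begin{align*}
d&=1+e\lambda+cy^2+2A_2y(1+xy)-A_1\bigl((1+xy)^2+x^2y^3\bigr),\\
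ey&=1+xy\bigl(1+cy^2+2A_2xy^2-A_1x^2y^2(1+y)\bigr).
\end{align*}
Since $x\le0.15$, Proposition \ref{bounds} c) yields $0.99x\le c\le x$, $0<ey\le1.18$, $d\ge0.93$ and $0<a/c\le0.34y^2$. Hence $e\sqrt{a/c}\le0.69$ and $a\le0.06$. \qed

Rescaling $C$ by $\sqrt y$ makes the edge weight 1. The rescaled combinatorial couplings are then series in $\sqrt y$ without constant term. The number of diagrams is at most exponential in the number of boxes and legs. So for small rescaled couplings all the series $\tau(w)$ converge, and they are bounded by $L^{|w|}$.

Let $\partial_v$ denote differentiation in the direction that adds $v$ to $\W$. For $v,w$ in the span of $\mathsf W$ and the powers of $B$, put
\[
K(v,w)=\partial_v\tau(w).
\]
This form is symmetric, because it counts diagrams on the sphere with two distinguished boxes. Let $K_0$ be its restriction to the span of $\mathsf W$.

\begin{lemma}\label{start}
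For edge weight $1$, $x>0$ and $\W=0$, the form $K_0$ is positive definite.
\end{lemma}
\proof Here $\tau$ is the joint law of a free Poisson element $B$ and a semicircular element $C$ free from it \cite{NS}. It is positive definite on polynomials, and $B$ is a positive element. Apply $\partial_v$ to (\ref{eqC}) with $P=\dd_Cw$ and to (\ref{eqB}) with $P=\dd_Bw$, and add. The result is
\[
K(v,\mathcal Lw)=\tau(\dd_Cv\;\dd_Cw)+\tau(\dd_Bv\;\dd_Bw\;B),
\]
where $\mathcal Lw$ is $|w|\,w$ plus shorter words. The right side is a positive definite form, the eigenvalues of $\mathcal L$ are positive, and $K_0$ is symmetric. \qed

By the implicit function theorem applied to (\ref{moments}), the combinatorial couplings converge for small $y$ and $\theta$, and $K_0$ is positive definite there.

\subsection{A surface with four sheets}
A real point $(\bb,\kappa,x,y,\theta)$, with $\bb=(b_1,b_2,b_3)$, is \emph{admissible} if $a,c,y>0$, $0<x<1$ and
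\[
z_c<b_1<0<b_2<b_3 .
\]
Take four copies of the $z$-sphere. Glue sheet 2 crosswise to sheet 1 along $[b_2,b_3]$, to sheet 3 along $[\bar b_1,b_1]$, and to sheet 4 along $[\bar b_3,\bar b_2]$. The resulting surface $\Sigma$ has six simple branch points, so its genus is 0. The map $z\mapsto\bar z$ lifts to an involution which exchanges sheets 1 and 4 and preserves the other two.

On $\Sigma$ there is a unique differential $\Omega=Y\,dz$ which is odd under the involution and has only the following poles and their mirror images. Writing $Y_j$ for $Y$ on sheet $j$, we require at infinity
\begin{equation}\label{poles}
Y_1=U'+\frac{ef'}{2c}-\frac xz+O(z^{-2}),\qquad
Y_{2},\,Y_3=\pm\frac{f'}{2c}\sqrt{e^2+4cf}+O(z^{-2}),
\end{equation}
where the root is asymptotic to $2\sqrt{ac}\,z$. We also require a simple pole with residue $1-x$ at $z=0$ on sheet 2. The residues add up to zero by oddness.

Near the branch point $b_i$, use the coordinate $\xi=\sqrt{z-b_i}$ for $i=1,3$ and $\xi=\sqrt{b_2-z}$ for $i=2$. Write
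\[
\Omega=(E_i+E_i'\xi\pm2M_i\xi^2+\cdots)\,d\xi,
\]
with the minus sign for $i=2$. In a normalized coordinate on $\Sigma$, the function $z$ is rational, and its coefficients are analytic algebraic functions of the branch points. So all Laurent coefficients of $\Omega$ are analytic functions of the admissible point, and they are algebraic for $\theta=0$.

\begin{propos}\label{curve}
Let $y>0$ be small. Let the parameters be close to $x=\rho$, $\theta=0$ and the combinatorial couplings. Then there is an admissible $\bb$ for which $E_1=E_2=E_3=0$ and $M_1M_2M_3\neq0$, and near infinity
\begin{equation}\label{sheets}
Y_1=U'+\frac{ef'}{2c}+\frac{1-x}z-W(z),\qquad
Y_2,\,Y_3=\frac{W(z)+W(\bar z)}2\pm\frac{f'}{2c}\sqrt{\D(f(z))}.
\end{equation}
Here $W(z)=\sum\tau(B^k)z^{-k-1}$ and $\D(\Lambda)=(e+c\,\G)^2+4c(\Lambda+c\,\H)$, with
\[
\G=\sum_k\tau(f(B)^k)\Lambda^{-k-1},\qquad \H=\sum_k\tau(\Gamma f(B)^k)\Lambda^{-k-1}.
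\]
\end{propos}
\proof As $y\to0$ we have $U'\to1$, $c\to x$, $ey\to1$ and $f\to z-x$, while $\lambda$ and $a$ are $O(y^7)$. Subtracting $\lambda$ times (\ref{eqC}) from (\ref{eqB}) shows that the functional equations keep their form in the letters $B,\Gamma$. They have a unique solution as a power series in $y$, $\lambda/y$ and the couplings of the powers of $B$. So $\tau$ also counts diagrams in $B,\Gamma$, with edge weight $1/e$ and boxes $B-U(B)-c\Gamma^3/3+f(B)\Gamma$.

Starting from a $\Gamma$-leg of the circle, follow edges and cubic boxes. This traces a cubic map whose leaves are boxes $f(B)\Gamma$. Let $h(\Lambda)$ count these maps, with weight $\Lambda$ for each leaf in the outer face and weight $\tau(f(B)^j)$ for each inner face with $j$ leaves. For small $y$, the series $h$ converges and is $O(y)$ on any fixed disc. We have $\tau(\Gamma B^k)=\tau(h(f(B))B^k)$.

The first edge ends at a leaf or at a cubic box. Removing such a box leaves two maps, or one map with a distinguished outer leaf. Hence
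\[
eh(\Lambda)=\Lambda-c\,h(\Lambda)^2-c\,\tau\Bigl(\frac{h(\Lambda)-h(f(B))}{\Lambda-f(B)}\Bigr).
\]
On a large fixed annulus this says that
\begin{equation}\label{root}
\D=(2ch+e+c\,\G)^2 .
\end{equation}

Put $A=U'-f'\,h(f)+(1-x)/z$. Equation (\ref{eqB}) for $P=B^k$ says that $z(AW-W^2)$ extends holomorphically to a large fixed disc. So does $z^2(A-2W)^2$, which takes the value $(1-x)^2$ at $0$. As $y\to0$ it tends to $(z+1-x)^2-4z$. It therefore has exactly two zeros $0<b_2<b_3$ in the disc, and they are simple. Consequently $W$ extends to the complement of $[b_2,b_3]$, apart from a simple pole at $0$ with residue $1-x$. Its boundary values on the cut satisfy $W_++W_-=A$. Moreover $\G$ and $\H$ extend to the complement of $f([0,b_3])$, and
\begin{equation}\label{GW}
f'(z)\,\G(f(z))=W(z)-W(\bar z).
\end{equation}

Outside a large fixed disc, $\D=e^2+4c\Lambda+O(e/|\Lambda|)$. By Rouch\'e's theorem, $\D$ has exactly one zero $\Lambda_*$ there. This zero is simple and real, and $\Lambda_*\sim-e^2/4c$. With (\ref{root}) we obtain $\D=(\Lambda-\Lambda_*)\Xi^2$, where $\Xi$ is holomorphic outside $f([0,b_3])$, including at infinity. Since $a=O(y^7)$, the equation $f(z)=\Lambda_*$ has real roots $\bar b_1<b_1<0$.

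Define $Y_1,Y_2,Y_3$ by (\ref{sheets}), and put $Y_4(z)=Y_1(\bar z)$. The functions $Y_2,Y_3$ are invariant under $z\mapsto\bar z$, and they are exchanged across $[\bar b_1,b_1]$. Near $[0,b_3]$, equations (\ref{root}) and (\ref{GW}) give
\[
Y_2=W(z)+f'h(f)+\frac{ef'}{2c},\qquad Y_3=W(\bar z)-f'h(f)-\frac{ef'}{2c}.
\]
So $Y_3$ is holomorphic there, and $Y_1$ and $Y_2$ are exchanged across $[b_2,b_3]$. Thus $Y$ is meromorphic on $\Sigma$, and $Y\,dz$ has the poles prescribed for $\Omega$. Since $Y$ is finite at the branch points, $E_i=0$. Since the three zeros found above are simple, $M_i\ne0$. \qed

From (\ref{sheets}) we can read off all the $\tau(B^k)$, as well as $\tau(\Gamma)$ and $\tau(\Gamma f(B))$. Equation (\ref{eqB}) for $P=1$ gives $\tau(\Gamma Bf'(B))$. The polynomials $1$, $f$, $zf'$ are independent because $z_c\ne0$, so we obtain $\tau(\Gamma B^j)$ for $j\le2$. Equation (\ref{eqC}) for $P=1,B,\Gamma$ then gives the remaining words of length at most 3.

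We use these formulas to \emph{define} $\tau(w)$, for $w\in\mathsf W$ or $w=B^k$, at every admissible point. These analytic functions depend on $\bb$ only through the expansions of $\Omega$ at infinity.

Write $\partial_i=\partial/\partial b_i$, and differentiate $\Omega$ at fixed $z$. The prescribed poles do not depend on $b_i$. The local expansion then shows that $\partial_i\Omega=E_i\eta_i$, where $\eta_i$ has double poles at the branch points $b_i,\bar b_i$ and no other poles. Hence
\begin{equation}\label{rauch}
\partial_jE_i=M_i\delta_{ij}+E_j\cdot(\text{analytic}),\qquad \partial_j\tau(w)=E_j\cdot(\text{analytic}).
\end{equation}
In particular, where the $E_i$ vanish, $K(v,w)$ may be computed with $\bb$ held fixed. This extends $K$ analytically to all admissible points.

Consider the twelve equations
\begin{equation}\label{system}
E_i=0\quad(i=1,2,3),\qquad \tau(w)=\mu(w)\quad(w\in\mathsf W)
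\end{equation}
in the unknowns $\bb,\kappa$. By (\ref{rauch}), their Jacobian at a solution is $M_1M_2M_3\det K_0$. For small $y$, the combinatorial couplings give a solution with non-zero Jacobian. For $\theta=0$ this solution is therefore an algebraic function of $x,y$. By Theorem \ref{dissym}, so is $R$.

\subsection{Continuation up to the singularity}
Fix $x=\rho$ and $\theta=0$. Let $y_1\le1$ be maximal such that this solution continues analytically over $0<y<y_1$, through admissible points at which $M_1M_2M_3\ne0$ and $K_0$ is positive definite. By analytic continuation, (\ref{sheets}) and the symmetry of $K$ persist on this interval. The quantities $\tau(w)$, and their total derivatives in $y$ and $\theta$, also remain equal to the corresponding sums over good networks.

\begin{lemma}\label{limit}
As $y\to y_1$, the solution tends to an admissible point.
\end{lemma}
\proof The couplings are affine functions of $R,T_0,\dots,T_3$, with coefficients regular for $y>0$. This follows from Proposition \ref{cubic}, Theorem \ref{dissym}, equation (\ref{eqC}) for $P=1,B,C$ and equation (\ref{eqB}) for $P=1$. They are therefore bounded, and Lemma \ref{numbers} holds at $y_1$. Since $b_3$ is a singularity of $W$, Proposition \ref{bounds} a) bounds $\bb$. Bounded algebraic functions have limits, so it remains to exclude four collisions.

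The elementary symmetric functions of $Y_1,\dots,Y_4$, multiplied by $z\bar z$, are polynomials of bounded degree. They are determined by finitely many terms of (\ref{sheets}), so their coefficients are bounded. Hence the $Y_j$ are uniformly bounded on compact sets avoiding $0$ and $2z_c$.

At $z=0$, the equation for $1/Y$ has a simple root at the origin. This holds uniformly, because the residue $1-x$ is fixed and non-zero. So $Y_2$ is unramified in a fixed disc about $0$, and neither $b_1$ nor $b_2$ tends to $0$.

The integral of $Y_1$ around $[b_2,b_3]$ is $-2\pi ix$. Hence $b_3-b_2$ does not tend to $0$.

Finally, $Y_3$ is holomorphic outside $[\bar b_1,b_1]$. If $b_1-z_c$ tended to $0$, then so would the coefficient of $(z-z_c)^{-2}$ in its expansion at infinity. Write $e^2+4cf=4ac((z-z_c)^2+\nu)$. As $\tau(\Gamma)=0$, we have $\D=4c\Lambda+e^2+2ec/\Lambda+O(\Lambda^{-2})$. By (\ref{sheets}), the coefficient in question is
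\[
\frac{d-e\sqrt{a/c}}{2a}+\frac{a\sqrt{a/c}}{4}\,\nu^2 .
\]
Lemma \ref{numbers} keeps this away from $0$. \qed

\begin{lemma}\label{definite}
The form $K_0$ is positive definite at the limit point.
\end{lemma}
\proof Let $k\ge4$. The total derivative of $\tau(B^k)$ with respect to $\theta_k$ counts gadgets, so it is non-negative. By (\ref{Wtheta}) and (\ref{moments}), it is a positive multiple of
\[
K(B^k,B^k)-\mathbf k^{T}K_0^{-1}\mathbf k,\qquad \mathbf k=(K(B^k,w))_{w\in\mathsf W}.
\]
Hence $K(B^k,v)^2\le K(B^k,B^k)K(v,v)$ for $v$ in the span of $\mathsf W$. This inequality passes to the limit.

Suppose that $K(v,v)=0$ at the limit point. Then $K(v,w)=0$ for all $w\in\mathsf W$ and all $w=B^k$. So $\partial_vW=0$, and $\partial_v\Omega$ equals $\pi(z)\,dz$ near infinity on sheet 1, for a polynomial $\pi$. This identity extends to all of $\Sigma$. The principal parts (\ref{poles}) on sheets 2 and 3 are opposite, so $\pi=0$.

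Thus $\Omega$ is stationary, and so are $U'+ef'/2c$, $z_c$, $\nu$ and $a^3/c$. These quantities are precisely the coefficients of (\ref{normal}) written in the letters $B$ and $\tilde\Gamma=c^{1/3}(\Gamma+e/2c)$. The values of $\tau$ on words of length at most 3 in these letters are therefore stationary too.

Only the expression of $C$ as an affine function of $B,\tilde\Gamma$ can vary. Let $F$ be its derivative. The equations $K(v,C)=K(v,BC)=K(v,C^2)=0$ say that $\tau(F)=\tau(FB)=\tau(FC)=0$. By (\ref{mu}), the Gram determinant of $1,B,C$ is $xy\ne0$. Hence $F=0$, and so $v=0$. \qed

At least one $M_i$ vanishes at the limit point. Otherwise the solution would continue beyond $y_1$. This contradicts maximality if $y_1<1$. If $y_1=1$, it contradicts Pringsheim's theorem for $R(\rho,y)$, in view of Theorem \ref{dissym}.

\subsection{The exponent}
By Lemma \ref{definite}, near the limit point we can solve the nine equations $\tau(w)=\mu(w)$ for $\kappa$. From now on, all functions are regarded as analytic functions of $\bb$, $\log y$ and $\theta$. By (\ref{rauch}), $\partial_j\kappa$ is divisible by $E_j$, so the relations (\ref{rauch}) remain true. For $O=\tau(B^k)$, write $\partial_jO=E_jO_j$.

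\begin{lemma}\label{independent}
There is a finite set $\K$ containing $4$ such that, at the limit point:

\emph{a)} the gradients of $E_1,E_2,E_3,M_1,M_2,M_3$ with respect to $(\theta_k)_{k\in\K}$ are linearly independent;

\emph{b)} for each $j$, some $O=\tau(B^k)$ with $k\in\K$ has $O_j\ne0$.
\end{lemma}
\proof A direction in $\theta$ adds to $\W$ a polynomial $p(B)$ divisible by $B^4$, and every such polynomial arises for some $\K$. We express the relevant linear functionals of $p$ in the form $\Res p\,\omega$, the residue being taken at infinity on sheet 1.

First keep $\kappa$ fixed. Then $\partial_p\Omega$ has poles only at infinity on sheets 1 and 4, and $\partial_p\Omega+dp$ is regular at the first of these points. Let $H$ be an odd function on $\Sigma$ with poles only at $b_i,\bar b_i$, and with principal part $\xi^{-1}$ or $\xi^{-3}$ at $b_i$. Apply the residue theorem to $H\,\partial_p\Omega$. It shows that $\partial_pE_i$, respectively $\partial_pM_i$, is a non-zero multiple of $\Res p\,dH$.

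Now let $\kappa$ vary. This adds a combination of the functionals
\[
K(p,v)=K(v,p)=\Res p\,\partial_v\Omega\qquad(v\in\mathsf W),
\]
and $\partial_v\Omega$ is regular at the branch points. So the six functionals in a) are represented by differentials whose principal parts at $b_1,b_2,b_3$ are linearly independent. In the same way, for $O=\tau(p(B))$, the number $O_j$ equals $\Res p\,\eta_j$ plus a combination of the $K(v,p)$.

Suppose that $\Res z^k\omega=0$ for all $k\ge4$. Then $\omega/dz$ is a Laurent polynomial in $z$ near infinity on sheet 1, hence on all of $\Sigma$. So $\omega$ has no pole at any $b_i$. This proves a) and b) on the space of all $p$, and a finite $\K$ then suffices. \qed

\begin{theorem}\label{exponent}
We have $y_1=1$, and $\Theta^2R(\rho,y)\asymp(1-y)^{-1/2}$ as $y\to1$.
\end{theorem}
\proof For a direction $\alpha$ in the variables $(\log y,\theta)$, put $\lambda_{\alpha,i}=\partial_\alpha E_i$. By (\ref{rauch}), the total derivative along the solution is
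\[
D_\alpha=\partial_\alpha-\sum_i\frac{\lambda_{\alpha,i}}{M_i}\,\partial_i .
\]
For $O=\tau(B^k)$ we get $D_\alpha O=\partial_\alpha O$, and then
\begin{equation}\label{second}
D_\beta D_\alpha O=\partial_\beta\partial_\alpha O-\sum_i\frac{O_i\,\lambda_{\alpha,i}\,\lambda_{\beta,i}}{M_i}.
\end{equation}
Let $M=\min_i|M_i|$, which tends to $0$ as $y\to y_1$. Let $\langle\cdot\rangle$ denote the sum, with weight $\rho^ny^m$, over all good networks of types $B^k$ with $k\in\K$. Differentiation in $\log y$ inserts the factor $m$. Differentiation in a direction $p$ of $\theta$ inserts $N_p=\sum p_kN_k$. By (\ref{second}),
\begin{equation}\label{upper}
\langle m^2\rangle\lesssim M^{-1},\qquad\langle m^3\rangle\lesssim M^{-3}.
\end{equation}

Fix $y$ close to $y_1$, and let $j$ satisfy $|M_j|=M$. Take $O$ as in Lemma \ref{independent} b). By Lemma \ref{independent} a), there are real directions $p,q$ in $\theta$, bounded uniformly in $y$, such that at this value of $y$
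\[
\lambda_{q,i}=\delta_{ij},\qquad\lambda_{p,i}=0\quad(i=1,2,3),\qquad\partial_pM_j=1 .
\]
Gadgets are disjoint, so $|N_q|\lesssim m$. Hence (\ref{second}) gives
\begin{equation}\label{lower2}
\langle m^2\rangle\gtrsim|D_q^2O|\gtrsim M^{-1}.
\end{equation}
In particular $\langle m^2\rangle$ is unbounded. By Proposition \ref{bounds}, this forces $y_1=1$.

Take $\alpha=\beta=p$ in (\ref{second}). The sum over $i$ vanishes to second order at our point. One more differentiation, applied to every $\tau(B^k)$ with $k\in\K$, therefore gives
\[
\langle m\,N_p^2\rangle\lesssim M^{-1}.
\]
On the other hand, $D_p=\partial_p$ at our point, so
\[
D_pD_q^2O=O_j/M_j^2+O(M^{-1}).
\]
All the weights in $\langle\cdot\rangle$ are positive, and the Cauchy--Schwarz inequality yields
\[
M^{-4}\lesssim|D_pD_q^2O|^2\lesssim\langle\,|N_p|\,m^2\rangle^2\le\langle m\,N_p^2\rangle\,\langle m^3\rangle\lesssim M^{-1}\langle m^3\rangle .
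\]
Together with (\ref{upper}) and (\ref{lower2}), this shows that $\phi=\langle m^2\rangle$ satisfies $y\phi'=\langle m^3\rangle\asymp\phi^3$. Since $\phi\to\infty$, integration gives $\phi^{-2}\asymp1-y$. Proposition \ref{bounds} b) transfers this estimate to $\Theta^2R$. \qed

\section{Enumerative applications}
\subsection{Other singularities and symmetries}
It remains to remove periodicity and automorphisms. The argument is of the kind introduced by Kesten \cite{Kesten} and used for maps in \cite{BGR,RW}.

A \emph{site} of a 4-connected planar graph is a set of vertices with two properties. First, it induces an antiprism on two 7-cycles, with or without a \emph{centre} joined to the whole inner cycle. Second, exactly four edges leave it, one from each of the vertices $0,1,2,4$ of the outer cycle, in some cyclic numbering.

In a graph with more than 30 vertices, sites are disjoint. Indeed, suppose that $S$ meets $S'$ and $S\not\subseteq S'$. Since $S$ induces a 4-connected graph, all four edges leaving $S'$ lie in $S$. If also $S'\not\subseteq S$, then no edge leaves $S\cup S'$. If $S'\subset S$, the edges leaving $S$ all start at one vertex. Both cases are impossible.

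Adding or removing a centre preserves planarity and 4-connectivity, because the antiprism is itself 4-connected. Apart from finitely many graphs, it does not affect the other sites.

\begin{lemma}\label{sites}
For each $0<\vartheta<1$, the sum of $x^ny^m\vartheta^N$ over rooted $4$-connected maps, where $N$ is the number of sites, converges for some $x>\rho$ and $y>1$.
\end{lemma}
\proof Replacing a vertex by a 4-connected plane graph, with the old edges attached to distinct vertices of its outer face, preserves 4-connectivity. To see this, note that deleting a new vertex costs the old graph at most one edge.

At least half of the vertices have degree at most 11. Given such a vertex, of degree $\delta$, replace it by an antiprism on two $\delta$-cycles. Then replace one inner vertex of this antiprism by a site.

Let $r_n^*$ count the maps on $n$ vertices with at most $j=\lfloor\eps n\rfloor$ sites. Apply the operation at $j$ vertices of such a map. The result has at most $n+Lj$ vertices and at most $Lj$ sites. The original map and the chosen vertices are recovered from $j$ of these sites and boundedly many choices for each. Since $R(\rho,1)<\infty$, we obtain
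\[
r_n^*\binom{\lceil n/2\rceil}{j}\le L^j\rho^{-n},
\]
with $L$ independent of $\eps$. For small $\eps$, the number $r_n^*$ is therefore exponentially smaller than $\rho^{-n}$. For the other maps, the factor $\vartheta^N$ is exponentially small. \qed

\begin{propos}\label{aperiodic}
\emph{a)} The series $R(x,y)$ is analytic at $(x_0,1)$ whenever $|x_0|=\rho$ and $x_0\ne\rho$.

\emph{b)} The number of unlabelled $4$-connected planar graphs on $n$ vertices with a non-trivial automorphism is exponentially smaller than $\rho^{-n}$.
\end{propos}
\proof a) Group together the maps that differ only by centres, ignoring the at most two sites that touch the root. A group with $N$ sites contributes a monomial times $(1+xy^7)^N$. Near $(x_0,1)$ we have $|1+xy^7|\le\vartheta(1+|xy^7|)$ for some $\vartheta<1$. By Lemma \ref{sites}, the grouped series converges there.

b) By Whitney's theorem \cite{Whitney}, a 3-connected planar graph has a unique embedding up to reflection. It therefore has at most $4m$ automorphisms, and only the identity fixes a face pointwise. The set $\{0,1,2,4\}$ has no symmetry in the 7-cycle, so a non-trivial automorphism fixes no site.

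Consider a graph with $N$ sites and no centres. For $0<x<1$, the sets of centres invariant under a given non-trivial automorphism have total weight at most $(1+x^2)^{N/2}$. All the sets of centres have total weight $(1+x)^N$. Lemma \ref{sites} now applies. \qed

\subsection{Proof of Theorem \ref{main}}
Put $\gamma=1/\rho$. For each $j\ge0$, the series $(\Theta^jR)(x,1)$ is algebraic. It has rational coefficients, so $\gamma$ is an algebraic number. By Proposition \ref{aperiodic} a), its only singularity of modulus $\rho$ is $\rho$ itself. An algebraic series with this property has coefficients asymptotic to a non-zero constant times $n^{\alpha}\rho^{-n}$, with $\alpha$ rational \cite[Theorem VII.8]{FS}. As $2n\le m\le3n$, we get
\begin{equation}\label{coeff}
\sum_m m^jr_{n,m}\sim\beta_j\,n^{\alpha+j}\gamma^n\qquad(\beta_j>0),
\end{equation}
with the same $\alpha$ for all $j$.

\emph{Rooted maps.} Theorem \ref{exponent} and the bounds $y^{3n}\le y^m\le y^{2n}$ show that $\sum n^2r_n\rho^ns^n\asymp(1-s)^{-1/2}$ as $s\to1$. Hence $\alpha=-5/2$, and $r_n\sim r\,n^{-5/2}\gamma^n$ with $r=\beta_0$.

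\emph{Labelled graphs.} By Whitney's theorem,
\[
g_n=n!\sum_m\frac{r_{n,m}}{4m}.
\]
For a uniformly chosen rooted map on $n$ vertices, the ratio $m/n$ lies in $[2,3]$, and all its moments converge by (\ref{coeff}). So the mean of $n/m$ tends to a positive limit. It follows that $g_n\sim g\,n^{-7/2}\gamma^nn!$ for some $g>0$.

\emph{Unlabelled graphs.} By Proposition \ref{aperiodic} b), the difference $\tilde g_n-g_n/n!$ is exponentially smaller than $\gamma^n$. \qed

\end{document}
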